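\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\ti}{\tilde}

\begin{document}

\title{Recovering a Monge--Amp\`ere nonlinearity from measurements at one boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse boundary value problem for $\det\nabla^2u=a(x,u,\nabla u)$, with the normal derivative observed at a single boundary point. In dimension $n\ge3$, these data determine every smooth positive $a$ which grows at most like the $n$-th power of $|u|+|\nabla u|$. The exponent is optimal, and no analyticity, smallness or monotonicity is needed. Without any growth condition, Dirichlet data varying on a small patch determine $a$ on an open set, and so determine real analytic nonlinearities. The same local data determine a smooth source $a(x)$ in every dimension $n\ge2$.
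\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Let $\Omega\subset\re^n$, $n\ge2$, be a bounded, smooth, uniformly convex domain. Let $a(x,z,p)$ be a smooth positive function on $\ov\Omega\times\re\times\re^n$. We consider the Monge--Amp\`ere problem
\begin{equation}\label{eq}
\det\nabla^2u=a(x,u,\nabla u)\quad\text{in }\Omega,\qquad u|_{\pd\Omega}=f.
\end{equation}
Solutions and subsolutions are always convex and in $C^\infty(\ov\Omega)$. A subsolution satisfies the equation with $\ge$ in place of $=$.

\medskip
Fix a point $x_0\in\pd\Omega$, with outer unit normal $\nu$. Our data are
\[
\mc C_a=\big\{\big(u|_{\pd\Omega},\,\pd_\nu u(x_0)\big):\ u\text{ is a solution}\big\}\subset C^\infty(\pd\Omega)\times\re .
\]
If $a_z\ge0$, then solutions are unique, and $\mc C_a$ is the graph of the Dirichlet-to-Neumann (DN) map evaluated at $x_0$. We do not assume this sign condition. Given an open set $\Gamma\subset\pd\Omega$ containing $x_0$ and $f_0\in C^\infty(\pd\Omega)$, we write $\mc C_a(\Gamma,f_0)$ for the pairs in $\mc C_a$ whose first entry $f$ satisfies $\operatorname{supp}(f-f_0)\subset\Gamma$.

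\medskip
Our first result only asks that the equation have a solution.

\begin{thm}\label{thm:open}
Let $n\ge3$, and let $u_0$ solve \eqref{eq} with boundary value $f_0$. If $\mc C_a(\Gamma,f_0)=\mc C_{\ti a}(\Gamma,f_0)$, then $a=\ti a$ on an open subset of $\Omega\times\re\times\re^n$ whose closure contains the ray
\[
\{(x_0,\,u_0(x_0),\,\nabla u_0(x_0)+\kappa\nu):\kappa\ge0\}.
\]
\end{thm}

Analytic continuation gives the following.

\begin{thm}\label{thm:analytic}
In Theorem \ref{thm:open}, suppose that $a$ and $\ti a$ are real analytic in $\Omega\times\re\times\re^n$. Then $a\equiv\ti a$.
\end{thm}

This covers, for example, the equation of prescribed Gauss curvature, where $a=K(x,z)(1+|p|^2)^{(n+2)/2}$ with $K$ analytic. The main result of the paper removes analyticity altogether.

\begin{thm}\label{thm:global}
Let $n\ge3$, and let $a$ and $\ti a$ satisfy, for some constant $C_0$,
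\begin{equation}\label{grow}
a(x,z,p),\ \ti a(x,z,p)\le C_0(1+|z|+|p|)^n .
\end{equation}
If $\mc C_a=\mc C_{\ti a}$, then $a\equiv\ti a$ on $\ov\Omega\times\re\times\re^n$.
\end{thm}

In particular, the problem has no gauge. For any exponent larger than $n$ in \eqref{grow}, the conclusion fails even if the whole DN map is known; see Remark \ref{rem:sharp}.

\medskip
For a source, the Dirichlet data can be localized as well, and the plane is included.

\begin{thm}\label{thm:source}
Let $n\ge2$, and let $a$ and $\ti a$ depend only on $x$. If $\mc C_a(\Gamma,f_0)=\mc C_{\ti a}(\Gamma,f_0)$ for one choice of $\Gamma\ni x_0$ and $f_0$, then $a\equiv\ti a$.
\end{thm}

We do not prove Theorems \ref{thm:open}--\ref{thm:global} for $n=2$; see Remark \ref{rem:n2}.

\subsection{Discussion}

The study of inverse boundary problems for the Monge--Amp\`ere equation is recent. Liimatainen and Lin \cite{LL} recovered a source $a(x)$ in the plane from the DN map. C\^arstea and Ghosh \cite{CG} recovered a source in higher dimensions, using large Dirichlet data to extract its X-ray transform. Both works use the whole boundary.

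\medskip
The general nonlinearity $a(x,u,\nabla u)$ was taken up by Uhlmann and Zimmermann \cite{UZ}. They linearize at a background solution and arrive at anisotropic Calder\'on problems. For $n\ge3$, their conclusions rest on further hypotheses, such as analyticity or a common background solution, and concern the behavior of $a$ along the background. To our knowledge, global uniqueness for smooth $a(x,z,p)$ has remained open, even with the full DN map.

\medskip
The linearized equation is the obstacle. Its principal part depends on the unknown solution, and it has lower order terms. The recent uniqueness theorem for smooth metrics \cite{O} concerns the Laplace--Beltrami operator. Moreover, a single observation point does not supply the linearized DN map on any open set. Point measurements have been used for nonlinearities independent of $x$, as in \cite{JK}, but here $a$ is an arbitrary function of $2n+1$ variables.

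\medskip
Our starting point is Shankar's work \cite{S} on conductivities $a(u,\nabla u)$, which followed that of Mu\~noz and Uhlmann \cite{MU}. He uses explicit barriers and the comparison principle to prescribe the $1$-jet of a solution at a boundary point. He then linearizes at that solution, and reads the nonlinearity at the jet from the symbol of the linearized DN map. This sees only boundary values of $x$. We show that for \eqref{eq}, barriers can prescribe the jet along an \emph{entire chord} from $x_0$. The argument has three steps.

\medskip
1. Given an affine function $\ell$ and a chord, we construct solutions whose $1$-jets are close to that of $\ell$ in a thin tube about the chord. The subsolutions are built from Pogorelov's singular example \cite{P}, smoothed as in \cite{U}.

\medskip
2. After rescaling the tube, the right side of the equation depends only on the position along the chord. The linearized equation is then that of a layered medium. A second pair of barriers shows that its symbol is determined by the data at $x_0$.

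\medskip
3. This symbol is the Weyl function of a string whose density is a known multiple of $a(x,\ell(x),\nabla\ell)$. Krein's theorem recovers the density.

\medskip
The idea of making the equation degenerate along chords is due to \cite{CG}. The X-ray transform found there corresponds to the term $g'(0)$ in Proposition \ref{prop:tube}. We use the next term, which determines $a$ pointwise on each chord, so that the chords from one point suffice. Layered media were treated in the linear Calder\'on problem by Kohn and Vogelius \cite{KV}.

\medskip
Section \ref{sec:lin} introduces the rescaling and the linearized problem, and Section \ref{sec:tube} relates the latter to the data. The subsolutions are constructed in Section \ref{sec:jet} and used in Section \ref{sec:chord}. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}

We use two known results. The first is the existence theorem of Caffarelli, Nirenberg and Spruck \cite[Theorems 1.1 and 7.1]{CNS}.

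\begin{lem}[\cite{CNS}]\label{lem:CNS}
If $\un u$ is a subsolution of \eqref{eq} with boundary value $f$, then there is a solution $u\ge\un u$ with the same boundary value. If $a=a(x)$, there is a unique solution for every $f\in C^\infty(\pd\Omega)$.
\end{lem}

The second is Krein's uniqueness theorem for strings \cite{K}; see also \cite{KW}. For a positive $b\in C([0,1])$ and $k\ge0$, let $\psi(s,k)$ solve
\begin{equation}\label{string}
\psi_{ss}=k^2b(s)\psi,\qquad \psi(0,k)=1,\quad\psi(1,k)=0,
\end{equation}
and let $m_b(k)=\psi_s(0,k)$ be the Weyl function.

\begin{lem}[\cite{K}]\label{lem:Krein}
If $m_b(k)=m_{\ti b}(k)$ for all $k>0$, then $b=\ti b$.
\end{lem}

\subsection{The linearized problem along a chord}\label{sec:lin}

Let $x_1\in\pd\Omega\setminus\{x_0\}$, and let $\tau_1,\dots,\tau_{n-1}$ be a basis of the tangent plane at $x_0$. The basis is orthonormal, except in the proof of Theorem \ref{thm:source}. Define affine coordinates $(y,s)\in\re^{n-1}\times\re$ by
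\[
x=x_0+\sum_jy_j\tau_j+s(x_1-x_0).
\]
Then $s\ge0$ on $\ov\Omega$, and the chord $[x_0,x_1]$ is $\{y=0,\ 0\le s\le1\}$. We write $D$ for derivatives in these coordinates and their rescalings, and keep $\nabla$ for derivatives in $x$. If $J$ is the absolute value of the Jacobian of $(y,s)\mapsto x$, the equation reads $\det D^2u=J^2a(x,u,\nabla u)$.

The chord is transversal to $\pd\Omega$ at both endpoints. So for small $|y|$, the domain is given by $\gamma_0(y)<s<\gamma_1(y)$, where
\begin{equation}\label{ends}
0\le\gamma_0(y)\le C|y|^2,\qquad|\gamma_1(y)-1|\le C|y|.
\end{equation}
For $R>0$ and small $\mu>0$, put $Y=y/\mu$ and define the rescaled tube
\[
T_\mu=\{(Y,s):|Y|<R,\ \gamma_0(\mu Y)<s<\gamma_1(\mu Y)\}.
\]
Its boundary consists of the \emph{near end} $s=\gamma_0$, the \emph{far end} $s=\gamma_1$, and the \emph{side} $|Y|=R$.

\medskip
Throughout, $\al=2-2/n$, so that $n\al=2(n-1)$. Given an affine function $\ell$ and constants $c_\mu\to0$, we rescale a solution by
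\begin{equation}\label{scale}
u=\ell+c_\mu+\mu^\al w(y/\mu,s).
\end{equation}
By the choice of $\al$, the function $w$ solves $\det D^2w=J^2a(x,u,\nabla u)$ in $T_\mu$. If $w$ and $Dw$ are bounded at a point, then $u-\ell=o(1)$ and $\nabla u-\nabla\ell=O(\mu^{\al-1})$ there. For $n\ge3$ we have $\al>1$. Hence, as $\mu\to0$, the right side approaches
\begin{equation}\label{b}
b(s)=J^2a\big(x(s),\ell(x(s)),\nabla\ell\big),\qquad x(s)=x_0+s(x_1-x_0),
\end{equation}
uniformly for $(w,Dw)$ in bounded sets. Here we set $b(s)=b(1)$ for $s>1$. If $a=a(x)$, the same is true for all $n\ge2$, and $\ell$ may depend on $\mu$.

\medskip
The limit equation $\det D^2w=b(s)$ has the solution $\frac12|Y|^2+g(s)$, where
\[
g''=b,\qquad g(0)=g(1)=0.
\]
We linearize at this solution. For a real $\varphi\in C_c^\infty(\re^{n-1})$, consider
\begin{equation}\label{lin}
v_{ss}+b(s)\Delta_Yv=0,\qquad v(Y,0)=\varphi(Y),\quad v(Y,1)=0 .
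\end{equation}
Writing $\varphi(Y)=\int e^{iY\cdot\xi}\hat\varphi(\xi)\,d\xi$, we obtain the solution
\[
v(Y,s)=\int e^{iY\cdot\xi}\hat\varphi(\xi)\,\psi(s,|\xi|)\,d\xi .
\]
By \eqref{string}, $0\le\psi\le1$ and $|\psi_s|+|\psi_{ss}|\le C(1+k^2)$. Thus $v$, $v_s$, $v_{ss}$ and all their $Y$ derivatives are bounded and continuous. Since $v=v_{ss}=0$ at $s=1$, the formula $v=(s-1)v_s(Y,1)$ extends $v$ to $s\le2$ with bounded $C^2$ norm. The extension satisfies the equation in \eqref{lin} up to an error $O(s-1)$. We set
\[
L_b(\varphi):=v_s(0,0)=\int\hat\varphi(\xi)\,m_b(|\xi|)\,d\xi .
\]

\begin{lem}\label{lem:L}
If $L_b(\varphi)=L_{\ti b}(\varphi)$ for all $\varphi\in C_c^\infty(\re^{n-1})$, then $b=\ti b$.
\end{lem}

\begin{proof}
The function $m_b(|\xi|)-m_{\ti b}(|\xi|)$ is continuous and polynomially bounded. It annihilates a dense subspace of the Schwartz class, so it is zero. Now apply Lemma \ref{lem:Krein}.
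\end{proof}

\subsection{Barriers in a thin tube}\label{sec:tube}

The next proposition computes $w_s$ at the origin, which is the point $x_0$. The upper bound uses only the boundary values at the two ends. The lower bound also needs a rough estimate from below, which will come from a global subsolution.

\begin{prop}\label{prop:tube}
Given $b$ and $\varphi$, there are $A,\ep_0>0$ with the following property. Let $0<\ep<\ep_0$ and $C_*>0$, and let $R$ be large, depending on $b,\varphi,\ep,C_*$. For small $\mu$, let $w=w_\mu\in C^2(\ov T_\mu)$ be convex, and assume:

\medskip
\noindent
(i) $\det D^2w=b_\mu(Y,s,w,Dw)$, where $b_\mu-b(s)\to0$ as $\mu\to0$, uniformly for $(w,Dw)$ in bounded sets.

\medskip
\noindent
(ii) On both ends of $T_\mu$, with $C'$ independent of $\mu$,
\[
\big|w-\tfrac12|Y|^2-\ep(1-s)\varphi(Y)\big|\le\tfrac12\ep^2|Y|^2+C'|s(1-s)| .
\]
Then for all small $\mu$,
\begin{equation}\label{upper}
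w_s(0,0)\le g'(0)+\ep L_b(\varphi)+2A\ep^2 .
\end{equation}
Assume in addition:

\medskip
\noindent
(iii) $w\ge\frac12(1-\ep^2)|Y|^2-C_*$ in $T_\mu$.

\medskip
\noindent
Then for all small $\mu$,
\begin{equation}\label{lower}
w_s(0,0)\ge g'(0)+\ep L_b(\varphi)-2A\ep^2 .
\end{equation}
\end{prop}

\begin{proof}
Define
\[
w^0=\tfrac12|Y|^2+g(s)+\ep v(Y,s),\qquad w^\pm=w^0\pm\ep^2\big(|Y|^2+As(2-s)\big).
\]

\textbf{Step 1.} The differential inequalities.

\medskip
We have $D^2w^\pm=\operatorname{diag}(I,b)+E$, where
\[
E=\ep D^2v\pm2\ep^2\operatorname{diag}(I,-A).
\]
If $\ep A\le1$, then $|E|\le C\ep$ with $C$ independent of $A$. We expand the determinant and use \eqref{lin} and \eqref{ends}. In $T_\mu$, this gives
\[
\det D^2w^\pm=b\mp2\ep^2\big(A-(n-1)b\big)+O(\ep^2)+O(\mu R),
\]
where the constant in $O(\ep^2)$ depends only on $b$ and $\varphi$. Fix $A$ large, and then $\ep_0$ small. For $\ep<\ep_0$ and small $\mu$, both $w^\pm$ are convex, and
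\begin{equation}\label{strict}
\det D^2w^+\le b-\ep^2,\qquad\det D^2w^-\ge b+\ep^2 .
\end{equation}

\textbf{Step 2.} Comparison on the boundary.

\medskip
The function $g+\ep v-\ep(1-s)\varphi$ vanishes at $s=0$ and $s=1$. So on the ends, (ii) gives
\[
|w-w^0|\le\tfrac12\ep^2|Y|^2+C''|s(1-s)| .
\]
On the near end, $s\le C\mu^2|Y|^2$ by \eqref{ends}, so the last term is at most $\frac12\ep^2|Y|^2$ for small $\mu$. On the far end it is $O(\mu R)$, while $s(2-s)$ is close to $1$. Thus $w^-\le w\le w^+$ on both ends, with equality at the origin.

Take $R$ so large that $\varphi=0$ on the side. By convexity in $s$ and (ii),
\[
w\le\tfrac12(1+\ep^2)R^2+1\quad\text{on the side.}
\]
In the same way, $w$ is bounded above in $T_\mu$, uniformly in $\mu$. With $C_1=\sup|g|+\sup|v|$, we have on the side
\[
w^+\ge\tfrac12R^2+\ep^2R^2-C_1,\qquad w^-\le\tfrac12R^2-\ep^2R^2+C_1 .
\]
Choose $R$ with $\frac12\ep^2R^2\ge C_1+C_*+1$. Then $w\le w^+$ on the side, and (iii) implies $w\ge w^-$ there.

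\medskip
\textbf{Step 3.} Comparison in the interior.

\medskip
Suppose that $w-w^+$ has a positive maximum. It is attained at an interior point, where $Dw=Dw^+$ and $0\le D^2w\le D^2w^+$. At this point $w$ lies between $w^+$ and the upper bound of Step 2. Hence $(w,Dw)$ is bounded there, uniformly in $\mu$. By (i) and \eqref{strict},
\[
b-o(1)=\det D^2w\le\det D^2w^+\le b-\ep^2,
\]
which is false for small $\mu$. So $w\le w^+$ in $T_\mu$.

Under (iii), the same reasoning applies at a negative minimum of $w-w^-$. There $-C_*\le w\le w^-$, $Dw=Dw^-$, and $D^2w\ge D^2w^-\ge0$. So $w\ge w^-$ in $T_\mu$.

The three functions agree at the origin. Differentiating in $s$ gives \eqref{upper} and \eqref{lower}.
\end{proof}

\subsection{Subsolutions with prescribed jets along a chord}\label{sec:jet}

In this section and the next, $n\ge3$, so that $1<\al<2$. For $S\ge2$ and $\delta>0$, define on $\re^{n-1}\times[0,S]$
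\[
P_\delta=\rho^\al\phi(s),\qquad\rho=(|y|^2+\delta^2)^{1/2},\qquad\phi(s)=1+\frac{s(s-1)}{24S^2}.
\]
Note that $\phi(0)=\phi(1)=1$ and $\frac{95}{96}\le\phi\le\frac{25}{24}$. As $\delta\to0$, the function $P_\delta$ and its gradient tend to zero on the chord, but its Hessian determinant does not.

\begin{lem}\label{lem:P}
The function $P_\delta$ is convex, and $\det D^2P_\delta\ge c_0>0$, where $c_0$ depends only on $n$ and $S$. With $r=|y|$,
\begin{equation}\label{radial}
(\pd_rP_\delta)^2/\pd_r^2P_\delta\ge\al\phi\,\rho^{\al-2}r^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\vartheta=1-(2-\al)r^2/\rho^2$, which lies in $[\al-1,1]$. The matrix $D_y^2P_\delta$ has the eigenvalue $\al\phi\rho^{\al-2}\vartheta$ in the radial direction, and $\al\phi\rho^{\al-2}$ in the others. Since $\pd_rP_\delta=\al\phi\rho^{\al-2}r$, this gives \eqref{radial}.

The Schur complement of $D^2_yP_\delta$ in $D^2P_\delta$ is
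\[
\rho^\al\phi''-\frac{\al\rho^{\al-2}r^2\phi'^2}{\vartheta\phi}
\ge\rho^\al\Big(\phi''-\frac{\al}{\al-1}\frac{\phi'^2}{\phi}\Big)\ge\frac{\rho^\al}{24S^2}.
\]
Here we used $\al/(\al-1)\le4$, $\phi''=1/(12S^2)$ and $|\phi'|\le1/(12S)$. The powers of $\rho$ in the determinant cancel, since $(n-1)(\al-2)+\al=0$.
\end{proof}

Let $\mc F$ be the class of boundary values used in the data. It is either $C^\infty(\pd\Omega)$, or the set of smooth $f$ with $\operatorname{supp}(f-f_0)\subset\Gamma$.

\begin{defn}\label{def:adm}
Let $\ell$ be affine and $x_1\in\pd\Omega\setminus\{x_0\}$. The pair $(\ell,x_1)$ is \emph{admissible for $a$} if there exist $S\ge2$, $\delta_0>0$, a neighborhood $U\subset\{s\le S\}$ of the chord in $\ov\Omega$, and a smooth increasing function $G$ with $G(0)=0$ and $G'(0)>0$, such that the following holds.

Let $0<\delta<\delta_0$. Let $\Psi$ be smooth and convex on $\re^{n-1}\times[0,S]$, with $C^1$ norm less than $\delta_0$ on $\ov\Omega\cap\{s\le S\}$. Then there is a subsolution $\un u$ of \eqref{eq}, with boundary value in $\mc F$, such that
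\[
\un u=\ell+G(P_\delta)+\Psi\quad\text{on }U.
\]
\end{defn}

Under the growth condition, every jet can be prescribed along every chord.

\begin{prop}\label{prop:global}
If $a$ satisfies \eqref{grow} and $\mc F=C^\infty(\pd\Omega)$, then every pair $(\ell,x_1)$ is admissible.
\end{prop}

\begin{proof}
Choose $S\ge2$ with $s\le S$ on $\ov\Omega$, and take $U=\ov\Omega$. For $\lambda,\Lambda>0$, let
\[
G(t)=\lambda(e^{\Lambda t}-1)/\Lambda,\qquad\un u=\ell+G(P)+\Psi,\qquad P=P_\delta,
\]
with $\delta_0\le1$. Then $G''=\Lambda G'$, so
\[
D^2\un u\ge G'(P)\,(D^2P+\Lambda\,DP\otimes DP)>0 .
\]
The Cauchy--Schwarz inequality gives $\langle(D^2P)^{-1}DP,DP\rangle\ge P_r^2/P_{rr}$. Since $\rho$ is bounded on $\ov\Omega$, Lemma \ref{lem:P} yields
\begin{equation}\label{detG}
\det D^2\un u\ge c_0\,G'(P)^n(1+c_1\Lambda r^2).
\end{equation}
On the other hand, $G(P)\le PG'(P)$, and $P+|\nabla P|\le C\rho^{\al-1}$ on $\ov\Omega$. So \eqref{grow} gives
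\begin{equation}\label{aG}
J^2a(x,\un u,\nabla\un u)\le C_2\big(1+G'(P)^n\rho^{n(\al-1)}\big).
\end{equation}
The positive constants $c_1,C_2$ do not depend on $\lambda,\Lambda,\delta$ or $\Psi$.

Choose $\lambda$ with $c_0\lambda^n\ge2C_2$, and recall that $G'(P)\ge\lambda$. Choose $r_0>0$ with $C_2(2r_0)^{n(\al-1)}\le c_0/2$, and require $\delta_0\le r_0$. Then \eqref{detG} dominates \eqref{aG} where $r\le r_0$. For large $\Lambda$, it also does so where $r\ge r_0$.
\end{proof}

Without a growth condition, we modify a given solution in a small cap at $x_0$. Let $d(x)=-\nu\cdot(x-x_0)$ be the distance to the tangent plane at $x_0$. Uniform convexity gives
\begin{equation}\label{cap}
|x-x_0|^2\le Cd(x),\qquad x\in\ov\Omega .
\end{equation}

\begin{prop}\label{prop:local}
Let $u_0$ solve \eqref{eq} with boundary value $f_0$, and let $\mc F$ be the class defined by $\Gamma$ and $f_0$. Let $\ell_0$ be the first order Taylor polynomial of $u_0$ at $x_0$. Fix $\kappa>0$, and put
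\[
\ell^h=\ell_0+\kappa(h/2-d).
\]
If $\theta>0$ is small, and then $h>0$ is small, the pair $(\ell,x_1)$ is admissible whenever $\theta h/2<d(x_1)<\theta h$ and $\ell$ lies in a fixed neighborhood of $\ell^h$.
\end{prop}

\begin{proof}
\textbf{Step 1.} A barrier in the cap $K=\ov\Omega\cap\{d\le h\}$.

\medskip
For small $h$ we have $K\cap\pd\Omega\subset\Gamma$. By convexity and \eqref{cap}, $0\le u_0-\ell_0\le C_3d$. Take $\theta$ with $(\kappa+C_3)\theta\le\kappa/4$. Then
\begin{equation}\label{order}
\ell^h-u_0\ge\kappa h/4\quad\text{if }d\le\theta h,\qquad\ell^h-u_0\le-\kappa h/2\quad\text{if }d=h.
\end{equation}
Let $Z$ be the set of $(x,z,p)$ with $x\in\ov\Omega$, $|z-u_0(x_0)|\le2$ and $|p-\nabla u_0(x_0)|\le\kappa+2$. Let $L$ be a Lipschitz constant of $a^{1/n}$ on $Z$, and put
\[
M=\sup_Za^{1/n}+(\kappa+3)L .
\]
We have $s=d/d(x_1)$ and $J=d(x_1)\le h$. So $s\le S:=2/\theta$ on $K$. Take $G(t)=\lambda t$, where $c_0\lambda^n=M^nh^2$, and set
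\[
B=\ell+\lambda P_\delta+\Psi .
\]
By Lemma \ref{lem:P}, $B$ is convex on $K$ and $\det\nabla^2B\ge M^n$ there.

By \eqref{cap}, we have on $K$
\[
|y|\le Ch^{1/2},\qquad|\nabla y|\le Ch^{-1/2},\qquad|\nabla s|\le Ch^{-1},
\]
with $C$ independent of $h$ and $x_1$. Since $\lambda=Ch^{2/n}$, it follows for $\delta\le h^{1/2}$ that
\[
|\lambda P_\delta|\le Ch^{1+1/n},\qquad|\lambda\nabla P_\delta|\le Ch^{1/n}.
\]
Fix $h$ small, and put $\eta=\kappa h/8$. If $\ell$ is close to $\ell^h$ and $\delta_0$ is small, then on $K$,
\begin{equation}\label{Bclose}
|B-\ell^h|\le\eta,\qquad|B-u_0|+\eta\le1,\qquad|\nabla B-\nabla u_0|\le\kappa+2,
\end{equation}
and the $1$-jets of $B$ and $u_0$ lie in $Z$.

\medskip
\textbf{Step 2.} Gluing by a regularized maximum.

\medskip
Let $\chi$ be smooth and convex, with $\chi(t)=0$ for $t\le-\eta$ and $\chi(t)=t$ for $t\ge\eta$. Then $0\le\chi'\le1$ and $0\le\chi(t)\le(|t|+\eta)\chi'(t)$. Define
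\[
\un u=u_0+\chi(B-u_0)\quad\text{in }K,\qquad\un u=u_0\quad\text{in }\ov\Omega\setminus K.
\]
By \eqref{order} and \eqref{Bclose}, $\un u=u_0$ near $\{d=h\}$. So $\un u$ is smooth, and its boundary value is in $\mc F$. Also $\un u=B$ on $U=\ov\Omega\cap\{d<\theta h\}$, which is a neighborhood of the chord.

In $K$, we have $\nabla^2\un u\ge(1-\chi')\nabla^2u_0+\chi'\nabla^2B$, so $\un u$ is convex. Write $a[u]=a(x,u,\nabla u)$. The concavity of $\det^{1/n}$ gives
\[
(\det\nabla^2\un u)^{1/n}\ge(1-\chi')\,a[u_0]^{1/n}+\chi'M\ge a[u_0]^{1/n}+(\kappa+3)L\chi' .
\]
By \eqref{Bclose}, the $1$-jet of $\un u$ lies in $Z$, and
\[
|\un u-u_0|+|\nabla\un u-\nabla u_0|\le(\kappa+3)\chi' .
\]
Hence $(\det\nabla^2\un u)^{1/n}\ge a[\un u]^{1/n}$, and $\un u$ is a subsolution.
\end{proof}

\subsection{Determination along a chord}\label{sec:chord}

\begin{prop}\label{prop:chord}
Suppose that $\mc C_a$ and $\mc C_{\ti a}$ contain the same pairs with first entry in $\mc F$. If $(\ell,x_1)$ is admissible for both $a$ and $\ti a$, then
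\[
a(x,\ell(x),\nabla\ell)=\ti a(x,\ell(x),\nabla\ell),\qquad x\in[x_0,x_1].
\]
\end{prop}

\begin{proof}
Define $b$ and $\ti b$ by \eqref{b}, and fix $\varphi\in C_c^\infty(\re^{n-1})$. Let $A$ be the larger of the two constants given by Proposition \ref{prop:tube}. Take $S,\delta_0,U,G$ from Definition \ref{def:adm} for $a$, and put $\lambda=G'(0)$.

We choose parameters in the following order. First take $\ep>0$ small. Then take $N$ with $4\lambda N^{\al-2}\le\ep^2$, and put
\[
C_*=\lambda N^\al+\sup|\varphi|+2 .
\]
Then take $R$ as in Proposition \ref{prop:tube}, for both $b$ and $\ti b$. Finally, $\mu$ will tend to zero.

\medskip
\textbf{Step 1.} The boundary data.

\medskip
Let $\Theta$ be a smooth, convex, globally Lipschitz function on $\re^{n-1}$ which equals $\frac12|Y|^2$ for $|Y|\le R$. Put $\delta=N\mu$ and
\[
\Psi=\mu^\al\big(\Theta(Y)+\ep(1-s)\varphi(Y)+s(s-1)\big),\qquad Y=y/\mu .
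\]
On the support of $\varphi$, the Hessian in $(Y,s)$ of the expression in parentheses is $\operatorname{diag}(I,2)+O(\ep)$. Elsewhere it is clearly nonnegative. So $\Psi$ is convex for $0\le s\le S$. Its $C^1$ norm on $\ov\Omega\cap\{s\le S\}$ is $O(\mu^{\al-1})$, which tends to zero.

For small $\mu$, Definition \ref{def:adm} therefore provides a subsolution $\un u$ with boundary value $f\in\mc F$, and the tube lies in $U$. By Lemma \ref{lem:CNS}, there is a solution $u\ge\un u$ with boundary value $f$. By hypothesis, there is a solution $\ti u$ for $\ti a$ with boundary value $f$ and $\pd_\nu\ti u(x_0)=\pd_\nu u(x_0)$. In particular, $\nabla\ti u(x_0)=\nabla u(x_0)$.

\medskip
\textbf{Step 2.} The hypotheses of Proposition \ref{prop:tube}.

\medskip
Rescale $u,\ti u,\un u$ to $w,\ti w,\un w$ by \eqref{scale}, with $c_\mu=G(\delta^\al)$. By Section \ref{sec:lin}, condition (i) holds for $w$ with $b$, and for $\ti w$ with $\ti b$. In $T_\mu$,
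\begin{multline*}
\un w-\tfrac12|Y|^2-\ep(1-s)\varphi\\
=s(s-1)+\mu^{-\al}\Big[G\big(\mu^\al(N^2+|Y|^2)^{\al/2}\phi(s)\big)-G(\mu^\al N^\al)\Big].
\end{multline*}
The arguments of $G$ tend to zero, so we may use $0\le G'\le2\lambda$. Also,
\[
0\le(N^2+|Y|^2)^{\al/2}-N^\al\le N^{\al-2}|Y|^2,\qquad|\phi(s)-1|\le|s(1-s)| .
\]
So the right side is bounded in absolute value by
\[
2\lambda N^{\al-2}|Y|^2+C'|s(1-s)|\le\tfrac12\ep^2|Y|^2+C'|s(1-s)| .
\]
Since $w=\ti w=\un w$ on the ends, both $w$ and $\ti w$ satisfy (ii).

Next, $G(P_\delta)\ge0$ and $\mu^{-\al}c_\mu\to\lambda N^\al$. Thus $w\ge\un w\ge\frac12|Y|^2-C_*$ for small $\mu$, and $w$ satisfies (iii).

\medskip
\textbf{Step 3.} Conclusion.

\medskip
We have $w_s(0,0)=\ti w_s(0,0)$. Applying \eqref{lower} to $w$ and \eqref{upper} to $\ti w$, we find
\[
g'(0)+\ep L_b(\varphi)\le\ti g'(0)+\ep L_{\ti b}(\varphi)+4A\ep^2 .
\]
The roles of $a$ and $\ti a$ can be exchanged. So for all small $\ep>0$,
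\begin{equation}\label{both}
\big|g'(0)-\ti g'(0)+\ep\big(L_b(\varphi)-L_{\ti b}(\varphi)\big)\big|\le4A\ep^2 .
\end{equation}
Letting $\ep\to0$ gives first $g'(0)=\ti g'(0)$, and then $L_b(\varphi)=L_{\ti b}(\varphi)$. Since $\varphi$ was arbitrary, Lemma \ref{lem:L} shows that $b=\ti b$.
\end{proof}

\section{Proofs of Theorems}\label{sec:proof}

\noindent\textbf{Theorems \ref{thm:open} and \ref{thm:analytic}}

\medskip
By hypothesis, there is a solution $\ti u_0$ for $\ti a$ with boundary value $f_0$ and $\pd_\nu\ti u_0(x_0)=\pd_\nu u_0(x_0)$. Hence $u_0$ and $\ti u_0$ have the same Taylor polynomial $\ell_0$ at $x_0$.

Fix $\kappa>0$, and choose $\theta$ and $h$ so that Proposition \ref{prop:local} applies to both equations. By Proposition \ref{prop:chord}, $a=\ti a$ at $(x,\ell(x),\nabla\ell)$ whenever $\ell$ is close to $\ell^h$ and $x$ is an interior point of a chord $[x_0,x_1]$ with $\theta h/2<d(x_1)<\theta h$. These points $x$ fill a nonempty open subset of $\Omega$. The map $(x,\ell)\mapsto(x,\ell(x),\nabla\ell)$ is a homeomorphism, so we obtain an open set of jets.

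As $h\to0$, these open sets accumulate at $(x_0,u_0(x_0),\nabla u_0(x_0)+\kappa\nu)$. Their union over $h$ and $\kappa$ is the set required in Theorem \ref{thm:open}. Theorem \ref{thm:analytic} follows, since $\Omega\times\re\times\re^n$ is connected.\qed

\bigskip
\noindent\textbf{Theorem \ref{thm:global}}

\medskip
Let $(x,z,p)\in\Omega\times\re\times\re^n$. Let $x_1$ be the second point at which the line through $x_0$ and $x$ meets $\pd\Omega$. Let $\ell$ be the affine function with $\ell(x)=z$ and $\nabla\ell=p$. By Proposition \ref{prop:global}, the pair $(\ell,x_1)$ is admissible for both equations. Proposition \ref{prop:chord} gives $a(x,z,p)=\ti a(x,z,p)$, and continuity extends this to $x\in\pd\Omega$.\qed

\begin{rem}\label{rem:sharp}
The exponent $n$ in \eqref{grow} cannot be increased. Let $\gamma>n$ and
\[
a(z)=\big(1+\log(1+e^z)\big)^\gamma .
\]
This function is increasing, at most $C(1+|z|)^\gamma$, and larger than $z^\gamma$ for $z>0$. Suppose, after a translation, that the closed ball of radius $r$ about the origin lies in $\Omega$. In the open ball, put
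\[
\ov u=Q\,(r^2-|x|^2)^{-\beta},\qquad\beta=\frac{n+1}{\gamma-n}.
\]
For large $Q$,
\[
\det\nabla^2\ov u\le CQ^n(r^2-|x|^2)^{-n(\beta+1)-1}\le\ov u^\gamma .
\]
This is the classical Keller--Osserman barrier. If $u$ is a subsolution for $a$, then $u-\ov u$ cannot have a positive maximum in the ball. So $u\le z_0$ on $\{|x|\le r/2\}$, with $z_0$ independent of $u$.

Now let $\ti a=a+\zeta(x)\omega(z)$. Here $\zeta\ge0$ is a nonzero smooth function supported in $\{|x|\le r/2\}$, and $\omega$ is a nonzero, smooth, bounded, nondecreasing function which vanishes for $z\le z_0$. Solutions of either equation are subsolutions for $a$, so the added term vanishes on them. The two equations therefore have the same solutions, although $a\ne\ti a$.

Both Dirichlet problems are uniquely solvable for every smooth $f$. Indeed, both nonlinearities are nondecreasing in $z$, and the solution with a large constant right side is a subsolution.
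\end{rem}

\bigskip
\noindent\textbf{Theorem \ref{thm:source}}

\medskip
Here the boundary value cannot be changed near the far end of the chord. We instead take $\ell$ very steep, so that the curvature of $\pd\Omega$ supplies the term $\frac12|Y|^2$ at that end. Fix $x_1\ne x_0$. After shrinking $\Gamma$, we may assume $x_1\notin\ov\Gamma$.

\medskip
\textbf{Step 1.} The boundary data.

\medskip
Let $d_1$ be the affine function which measures distance to the tangent plane at $x_1$ and is positive in $\Omega$. Near $x_1$, we use $y$ as a coordinate on $\pd\Omega$. The restriction of $d_1$ has a nondegenerate minimum at $y=0$. So we can choose the basis $\tau_j$, and an affine function $\ell_1$, such that on $\pd\Omega$ near $x_1$,
\[
d_1=\tfrac12|y|^2+O(|y|^3),\qquad f_0-\ell_1=O(|y|^2).
\]
Let $\zeta\in C_c^\infty(\Gamma)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $x_0$. Fix $\varphi$ and a small $\ep$. Put $t=\mu^{\al-2}$, which tends to infinity as $\mu\to0$, and define
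\[
\ell=\ell_1-td_1,\qquad f=(1-\zeta)f_0+\zeta\Big(\ell+\frac t2|y|^2+\mu^\al\ep(1-s)\varphi(y/\mu)\Big).
\]
Then $f-f_0$ is supported in $\Gamma$. Let $u$ and $\ti u$ be the solutions with boundary value $f$, and rescale them by \eqref{scale} with $c_\mu=0$.

Condition (i) of Proposition \ref{prop:tube} holds, with $b=J^2a(x(s))$ and $\ti b=J^2\ti a(x(s))$. On the near end,
\[
w=\tfrac12|Y|^2+\ep(1-s)\varphi .
\]
On the far end,
\[
w=\tfrac12|Y|^2+O(\mu|Y|^3)+O(|Y|^2/t).
\]
So (ii) holds for small $\mu$.

\medskip
\textbf{Step 2.} The lower bound.

\medskip
On $\pd\Omega$, let $H=\frac12\zeta|y|^2+(1-\zeta)d_1$. The points $x_0$ and $x_1$ are the only zeros of $H$, and the only boundary points with $y=0$. Hence there are $c\in(0,\frac14)$ and $r_2>0$ such that
\[
H\ge c|y|^2\quad\text{on }\pd\Omega,\qquad H\ge\big(\tfrac12-\tfrac14\ep^2\big)|y|^2\quad\text{if }|y|\le r_2 .
\]
Put $r_1=cr_2/8$. Let $\Theta$ be a smooth function of $r=|y|$ with $\Theta(0)=\Theta'(0)=0$, such that $\Theta''$ is nonincreasing, equals $1-\ep^2$ for $r\le r_1$, and equals $c/2$ for $r\ge2r_1$. Then $D_y^2\Theta\ge\frac c2I$, and
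\[
\Theta\le\min\Big(\tfrac12(1-\ep^2)r^2,\ 2r_1r+\tfrac c4r^2\Big).
\]
We use the first bound for $r\le r_2$ and the second for $r\ge r_2$. This gives $H-\Theta\ge c'|y|^2$ on $\pd\Omega$, for some $c'>0$. So for small $\mu$,
\[
f-\ell\ge tH-C|y|^2-C\mu^\al\ge t\Theta-C\mu^\al\quad\text{on }\pd\Omega .
\]
Now consider
\[
\un u=\ell+t\Theta(y)+\mu^\al(C_4s^2-C_*).
\]
Since $t^{n-1}\mu^\al=1$, we have $\det D^2\un u\ge2C_4(c/2)^{n-1}$. Choose $C_4$ so that this exceeds $J^2\max(a,\ti a)$ on $\ov\Omega$. Then choose $C_*$ so that $\un u\le f$ on $\pd\Omega$. Neither constant depends on $\mu$ or $R$. The comparison principle gives $u,\ti u\ge\un u$. For small $\mu$ the tube lies in $\{r\le r_1\}$, so $w$ and $\ti w$ satisfy (iii).

\medskip
\textbf{Step 3.} Conclusion.

\medskip
The data give $w_s(0,0)=\ti w_s(0,0)$. Proposition \ref{prop:tube} then yields \eqref{both}, and $b=\ti b$ follows as before. The chords from $x_0$ cover $\ov\Omega$, so $a\equiv\ti a$.\qed

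\begin{rem}\label{rem:n2}
If $n=2$, then $\al=1$, and the transversal gradient $\mu^{\al-1}w_Y$ does not tend to zero in the tube. When $a$ depends on $p$, the limit equation then involves $w_Y$ and is no longer layered. Lemma \ref{lem:P} also requires $\al>1$. This is why Theorems \ref{thm:open}--\ref{thm:global} are stated for $n\ge3$. Neither difficulty arises in Theorem \ref{thm:source}.
\end{rem}

\begin{thebibliography}{CNS}

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem[CG]{CG} C. I. C\^arstea and T. Ghosh, \emph{An inverse source problem for the Monge--Amp\`ere equation from large boundary data}, preprint, 2026.

\bibitem[JK]{JK} D. Johansson and Y. Kian, \emph{Recovery of nonlinear material parameters in a quasilinear Lam\'e system}, arXiv:2601.15881.

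\bibitem[KV]{KV} R. V. Kohn and M. Vogelius, \emph{Determining conductivity by boundary measurements II. Interior results}, Comm. Pure Appl. Math. 38 (1985), 643--667.

\bibitem[KW]{KW} S. Kotani and S. Watanabe, \emph{Krein's spectral theory of strings and generalized diffusion processes}, in Functional Analysis in Markov Processes, Lecture Notes in Math. 923, Springer, 1982, 235--259.

\bibitem[K]{K} M. G. Krein, \emph{On a generalization of investigations of Stieltjes}, Dokl. Akad. Nauk SSSR 87 (1952), 881--884.

\bibitem[LL]{LL} T. Liimatainen and Y.-H. Lin, \emph{An inverse problem for the Monge--Amp\`ere equation}, preprint, 2025.

\bibitem[MU]{MU} C. Mu\~noz and G. Uhlmann, \emph{The Calder\'on problem for quasilinear elliptic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 1143--1166.

\bibitem[O]{O} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.

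\bibitem[P]{P} A. V. Pogorelov, \emph{The Minkowski Multidimensional Problem}, Winston, Washington, 1978.

\bibitem[S]{S} R. Shankar, \emph{Recovering a quasilinear conductivity from boundary measurements}, arXiv preprint, October 2019.

\bibitem[UZ]{UZ} G. Uhlmann and P. Zimmermann, \emph{Inverse problems for the Monge--Amp\`ere equation: linearization and nonlinear recovery}, arXiv:2606.13939.

\bibitem[U]{U} J. Urbas, \emph{On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations}, Indiana Univ. Math. J. 39 (1990), 355--382.

\end{thebibliography}

\end{document}
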